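\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\def\xx{{\bf x}}\def\yy{{\bf y}}\def\zz{{\bf z}}
\def\ee{{\bf e}}\def\oo{{\bf 0}}
\def\ZZ{\mathbb Z}\def\RR{\mathcal R}
\def\media#1{\left\langle #1\right\rangle}

\begin{document}

\title{A complete devil's staircase in the two-dimensional\\
lattice gas with power-law repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study particles on the square lattice that repel each other with the
potential (distance)$^{-p}$. In one dimension the ground states of this gas
have been known since 1978, and the density is a complete devil's staircase
as a function of the chemical potential. Whether this happens in two
dimensions is an old question. We prove that it does for every $p\ge6$, which
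includes the van der Waals interaction of Rydberg atoms, at densities between
$2/5$ and $3/5$. For $p\ge12$ the range extends to $[1/3,2/3]$. At each of
these densities we find all translation invariant ground states: they consist
of filled diagonals, spaced as evenly as possible. Every rational density
inside the range has a plateau, whose length we compute, and the plateaus have
full measure. At the remaining, uncountably many, chemical potentials the
ground states are quasi-periodic, and no periodic configuration minimizes the
energy. The proof adapts the idea of Giuliani, Lieb and Seiringer of splitting
a long-range energy into one-dimensional energies and a positive cost for the
corners of domain walls.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the lattice gas on $\ZZ^2$ whose energy is,
formally,
\begin{equation}\label{H}
H=\sum_{\{\xx,\yy\}}V(\xx-\yy)\,n_\xx n_\yy-\mu\sum_\xx n_\xx\;,
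\qquad V(\xx)=|\xx|^{-p}\;,\quad V(\oo)=0\;.
\end{equation}
Here $n_\xx\in\{0,1\}$, $|\cdot|$ is the Euclidean norm and $\mu$ is the
chemical potential. In the variables $2n_\xx-1$, this is a long-range Ising
antiferromagnet in a magnetic field. For $p=6$ it is the classical limit of
the Hamiltonian of a square array of Rydberg atoms \cite{Eb}.

The corresponding problem on $\ZZ$ is solved. Hubbard \cite{Hu} and Pokrovsky
and Uimin \cite{PU} showed that, for a convex repulsion, the particles are
spread as evenly as the lattice permits. The density is then a \emph{complete
devil's staircase} in $\mu$: it is continuous, it is locked at each rational
value on an interval, and these intervals have full measure
\cite{BB,Au,BS}.

The proofs use the ordering of the particles along the line, and much less is
known in the plane. At half filling, reflection positivity selects the
checkerboard \cite{FILS}. At other fillings, numerical studies of power laws
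find many crystals and suggest a devil's staircase, see e.g.\
\cite{CS,RPZD,KDMS}. The closest analytic results are the following two.
Watson \cite{Wa} obtained hierarchies of stripes for ``greedy'' potentials, in
which the repulsion at each distance dominates that at all larger distances.
No power law is of this kind, since the ratio of its values at successive
distances tends to $1$. Haller and Kennedy \cite{HK}, following \cite{Ke},
proved that diagonal stripes are the ground states of the neutral
Falicov--Kimball model at each rational density between $1/3$ and $2/5$, once
the coupling exceeds a threshold depending on that density. To our knowledge,
neither a devil's staircase nor a ground state of irrational density has been
established for \eqref{H}, for any finite $p$.

By a \emph{state} we mean a translation invariant probability measure $P$ on
$\{0,1\}^{\ZZ^2}$, with expectation $\media{\cdot}$. Its density and its
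energy per site are
\[
\rho(P)=\media{n_\oo}\;,\qquad
e(P)=\frac12\sum_\xx V(\xx)\media{n_\oo n_\xx}\;.
\]Let $P^\pm_\rho$ be the law of the striped configuration
\begin{equation}\label{stripes}
n_\xx=\big\lfloor(x_1\pm x_2+1)\rho+\varphi\big\rfloor
-\big\lfloor(x_1\pm x_2)\rho+\varphi\big\rfloor\;,
\end{equation}
with $\varphi$ uniformly distributed in $[0,1)$. These are states of density
$\rho$. The interaction between two diagonals, and its second difference, are
\begin{equation}\label{vw}
v_k=\sum_{x_1+x_2=k}V(\xx)\quad(k\ge0)\;,\qquad
w_K=v_{K-1}-2v_K+v_{K+1}\quad(K\ge2)\;.
\end{equation}
All the $w_K$ are strictly positive, see Appendix \ref{appA}. Finally, let
\begin{equation}\label{mupm}
\mu_+(\rho)=\frac{v_0}2+\sum_{K\ge2}Kw_K\lfloor K\rho\rfloor\;,\qquad
\mu_-(\rho)=\frac{v_0}2+\sum_{K\ge2}Kw_K\big(\lceil K\rho\rceil-1\big)\;.
\end{equation}

\begin{theorem}\label{thm}
Let $p\ge6$ and $\rho_*=2/5$, or $p\ge12$ and $\rho_*=1/3$.
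\begin{itemize}
\item[(i)] For every $\rho\in[\rho_*,1-\rho_*]$, the minimizers of $e(P)$
among states of density $\rho$ are exactly the convex combinations of
$P^+_\rho$ and $P^-_\rho$.
\item[(ii)] For $\mu_+(\rho_*)<\mu<\mu_-(1-\rho_*)$, all minimizers of
$e(P)-\mu\rho(P)$ have the same density $\rho(\mu)$, which is the unique
solution of $\mu_-(\rho)\le\mu\le\mu_+(\rho)$. The function $\rho(\mu)$ is
continuous and non-decreasing. It takes each rational value
$r/s\in(\rho_*,1-\rho_*)$, in lowest terms, on an interval of length
\begin{equation}\label{plateau}
\sum_{l\ge1}ls\,w_{ls}>0\;,
\end{equation}
and it is irrational only on a set of Lebesgue measure zero.
\end{itemize}
\end{theorem}

A periodic configuration, averaged over translations, is a state. Hence part
(i) also applies to an $L\times L$ torus with the periodized interaction: if
$\rho L$ is an integer, the minimizers with $\rho L^2$ particles are exactly
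the configurations \eqref{stripes}. For the same reason, no periodic
configuration minimizes the energy per site when $\rho(\mu)$ is irrational.

Some lower bound on $p$ is to be expected. Removing one particle from the
checkerboard releases the energy
\begin{equation}\label{muvac}
\mu_{\rm vac}=\sum_{x_1+x_2\ {\rm even}}V(\xx)\;.
\end{equation}
If $\mu_{\rm vac}>\mu_-(1/2)$, then dilute vacancies have less energy than
stripes just below half filling. Numerically, this is the case for $p=3$ and
$p=4$, and the two quantities cross near $p=5$; we neither prove nor use this.
At $p=6$ they are $0.582$ and $0.585$, so the proof has to keep track of
constants. The numerical input consists of a few rapidly convergent series,
listed in Appendix \ref{appD}. We make no claim about densities outside the
stated ranges.

Our strategy comes from the work of Giuliani, Lieb and Seiringer \cite{GLS} on
Ising ferromagnets frustrated by a long-range repulsion, which builds on the
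corner energy of \cite{GLL}. They bound the energy of a droplet by
one-dimensional contributions plus a positive amount for each corner. They
then localize the energy, discard the corners, and solve the remaining
one-dimensional problem. This scheme was later used to obtain exact periodic
minimizers \cite{GS,DR}. The formulation by horizontal and vertical slices
plus a cross term is that of \cite{GR,DR}.

The steps of our proof are as follows. We first write the energy as that of
one-dimensional gases on the rows and columns, minus a quadratic form that
vanishes on diagonal stripes of either orientation. In a ground state this
form is carried by the corners of the walls between the two checkerboard
phases, and by empty plaquettes. Its sign is unfavorable, in contrast with
\cite{GLS}. We next localize part of the energy of the rows and columns at the
corners, and find that the net cost of each corner is positive. This step
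produces no boundary errors, which matters because the plateaus
\eqref{plateau} are arbitrarily short. Once the corners are excluded,
convexity determines the spacing of the walls.

\section{Walls and corner energies}

In this section and the next, $p\ge6$ and $\rho_*=2/5$. The changes for
$\rho_*=1/3$ are given in Appendix \ref{appE}. The map $n\mapsto1-n$ changes
$e(P)$ by an affine function of the density and sends $P^\pm_\rho$ to
$P^\pm_{1-\rho}$. For part (i) we may therefore fix $\rho\in[2/5,1/2]$. We put
\begin{equation}\label{mK}
m_K=\min\big\{\lfloor K\rho\rfloor,\lceil K/2\rceil-1\big\}\;,\qquad
\mu=\frac{v_0}2+\sum_{K\ge2}Kw_Km_K\;.
\end{equation}
Then $m_K\le K\rho\le m_K+1$ and $(m_2,\ldots,m_6)=(0,1,1,2,2)$. We show in
Appendix \ref{appD} that
\begin{equation}\label{murange}
\mu_{\rm vac}<\mu_+(2/5)\le\mu\le\mu_-(1/2)<1\;.
\end{equation}
We shall minimize $e(P)-\mu\rho(P)$ over all states, of any density.

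Let $g(\xx)=\media{n_\oo n_\xx}$ and $\gamma_k=\frac12[g(k,0)+g(0,k)]$. For
integers $a,b\ge1$ define
\[
\Box_an(\xx)=n_{\xx+a\ee_1}+n_{\xx-a\ee_1}-n_{\xx+a\ee_2}-n_{\xx-a\ee_2}\;,
\qquad C_{ab}=\frac14\media{\Box_an(\oo)\,\Box_bn(\oo)}\;.
\]
We write $\Box=\Box_1$; this is the discrete wave operator. Expanding the
product gives
\begin{equation}\label{Cab}
C_{ab}=\gamma_{a+b}+\gamma_{|a-b|}
-\frac14\sum_{\pm,\pm}\big[g(\pm a,\pm b)+g(\pm b,\pm a)\big]\;.
\end{equation}
Use \eqref{Cab} to eliminate from $e(P)$ all $g(\xx)$ with $x_1x_2\ne0$. The
coefficient of $\gamma_k$, $k\ge1$, becomes
$2V(k,0)+\sum_{a+b=k}V(a,b)+2\sum_bV(b+k,b)=v_k$. That of $\gamma_0=\rho(P)$
becomes $\sum_aV(a,a)=v_0/2$. Hence
\begin{equation}\label{slice}
e(P)=\frac{v_0}2\rho(P)+\sum_{k\ge1}v_k\gamma_k
-\sum_{a,b\ge1}V(a,b)\,C_{ab}\;.
\end{equation}

A \emph{$K$-window} is a set of $K$ consecutive sites in a row or column. Let
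$N^{(1)}_K$ and $N^{(2)}_K$ be the numbers of particles in a fixed horizontal
and a fixed vertical $K$-window. Since they are integers,
\[
\Phi_K:=\frac14\sum_{i=1,2}
\media{\big(N^{(i)}_K-m_K\big)\big(N^{(i)}_K-m_K-1\big)}\ge0\;.
\]
Counting the pairs of particles in a window, we find
\[
\sum_{k=1}^{K-1}(K-k)\gamma_k=\Phi_K+Km_K\rho(P)-\frac12m_K(m_K+1)\;.
\]
Moreover, $v_k=\sum_{K>k}(K-k)w_K$ for $k\ge1$. Thus \eqref{slice} becomes
\begin{align}
e(P)-\mu\rho(P)&=-\frac12\sum_{K\ge2}w_Km_K(m_K+1)+\RR(P)\;,\label{main}\\
\RR(P)&=\sum_{K\ge2}w_K\Phi_K-\sum_{a,b\ge1}V(a,b)\,C_{ab}\;.\label{R}
\end{align}
Apart from the last sum, this is a form of the classical convexity argument in
one dimension \cite{Hu,PU}. We have $\RR(P_\rho^\pm)=0$, see Appendix
\ref{appA}, and our task is to show that a minimizer cannot have $\RR<0$.

From now on $P$ is a minimizer of \eqref{main}; one exists by compactness. In
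Appendix \ref{appB} we deduce from \eqref{murange} that, almost surely,
\begin{equation}\label{max}
\begin{gathered}
\text{no two particles are nearest neighbors, and}\\
\text{every empty site has an occupied nearest neighbor.}
\end{gathered}
\end{equation}
Call an empty $3$-window a \emph{triple}, and a $2\times2$ block of sites a
\emph{plaquette}. Let $t$ be the mean number of triples per site, counting
both directions, and let $q$ be the probability that a given plaquette is
empty. By inclusion--exclusion and the first property in \eqref{max},
$t/2=1-3\rho(P)+\gamma_2$ and $q=1-4\rho(P)+g(1,1)+g(1,-1)$. Therefore
\begin{equation}\label{C11}
\Phi_3=\frac t2\;,\qquad C_{11}=\frac t2-q\;.
\end{equation}

The other $C_{ab}$ can also be expressed through $\Box n$. Let $\Delta_b$ be
the set of the $b^2$ sites $\zz$ for which both $z_1+z_2$ and $z_1-z_2$ lie in
$\{-b+1,-b+3,\ldots,b-1\}$. In the coordinates $x_1\pm x_2$ the operator
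$\Box$ is a mixed second difference. Hence, by telescoping,
$\Box_bn(\xx)=\sum_{\zz\in\Delta_b}\Box n(\xx+\zz)$. For $a\ge b$, translation
invariance gives
\begin{equation}\label{Aab}
C_{ab}=\frac14\media{\Box n(\oo)\,(A_{ab}*n)(\oo)}\;,\qquad
A_{ab}=\sum_\pm\big({\bf 1}_{\Delta_b\pm a\ee_1}
-{\bf 1}_{\Delta_b\pm a\ee_2}\big)\;.
\end{equation}
We set $A_{ba}=A_{ab}$ and
\begin{equation}\label{A}
A=\sum_{(a,b)\ne(1,1)}V(a,b)A_{ab}\;,\qquad
M=2\sum_{(a,b)\ne(1,1)}\min\{a,b\}^2\,V(a,b)\;,
\end{equation}
where the sums run over ordered pairs of positive integers. The function
$\Psi=A*n$ satisfies $|\Psi|\le M$, and
\begin{equation}\label{R2}
\RR(P)=\sum_{K\ge2}w_K\Phi_K-V(1,1)\Big(\frac t2-q\Big)
-\frac14\media{\Box n(\oo)\,\Psi(\oo)}\;.
\end{equation}

To interpret the last term, draw a dual edge across every bond that joins two
empty sites. These edges form the walls between the two checkerboard phases.
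In the configurations \eqref{stripes} the walls are parallel and run
diagonally. The following definition describes a turn of such a wall by a
right angle. A \emph{corner} is an ordered pair $(\xx,\yy)$ of nearest
neighbors, called its \emph{base} and \emph{tip}, such that $\yy$ is empty and
the two neighbors of $\xx$ in the direction orthogonal to $\yy-\xx$ are
occupied. Its sign $\varepsilon$ is $+1$ if $\yy-\xx$ is vertical and $-1$
otherwise. By \eqref{max}, a corner looks as follows, up to a rotation
($\bullet$ is occupied; $\circ$, $\xx$ and $\yy$ are empty):
\begin{equation}\label{picture}
\begin{matrix}
\circ&\bullet&\circ\\
\circ&\yy&\circ\\
\bullet&\xx&\bullet
\end{matrix}
\end{equation}
The tip has exactly one occupied neighbor, opposite to the base. It therefore
determines the corner, and it is the center of a triple. We claim that
\begin{equation}\label{dipoles}
\Box n=\sum_{{\rm corners}\ (\xx,\yy)}\varepsilon\,(\delta_\xx-\delta_\yy)
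+\xi\;,
\end{equation}
where $|\xi|\le1$, and $\xi$ vanishes outside the empty plaquettes.

To see this, note that $\Box n=0$ at occupied sites, and that an empty site is
of one of three kinds.
\begin{itemize}
\item Two opposite neighbors are occupied, say the horizontal ones. Then
$\Box n$ is the number of empty vertical neighbors, which is the number of
corners based at the site. These have sign $+1$, and the site is not a tip.
\item Exactly two neighbors are occupied, and they are not opposite. Then
$\Box n=0$, and the site is neither a base nor a tip.
\item Exactly one neighbor is occupied, say the upper one. Then $\Box n=-1$
and the site is not a base. Either it is the tip $\yy$ in \eqref{picture}, or
one of the two lower particles in that picture is missing. In the second case
the site belongs to an empty plaquette.
\end{itemize}

We now state the bound for a single corner. Each triple has two \emph{ends}.
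An end is \emph{open} if the next site in the same row or column is empty, and
\emph{closed} otherwise. Put
\[
d_1=\sum_{a\ge2}V(a,a)\;,\qquad \alpha_2=2\sum_{b\ge1}V(b+1,b)\;,\qquad
S=\sum_{a\ge2}\sum_{b=1}^ac_{ab}V(a,b)\;,
\]
where $c_{ab}=8b$ for $a\ge6$, while for $a=2,3,4,5$ the rows
$(c_{a1},\ldots,c_{aa})$ are
\begin{equation}\label{cab}
(0,9)\;,\qquad(6,4,15)\;,\qquad(4,10,8,21)\;,\qquad(4,8,14,12,27)\;.
\end{equation}
In Appendix \ref{appC} we prove that, if the triple centered at the tip of a
corner has $\nu$ open ends, then
\begin{equation}\label{corner}
\varepsilon\big[\Psi(\xx)-\Psi(\yy)\big]\le
S-\nu\,d_1-(2-\nu)(\alpha_2-d_1)\;.
\end{equation}

\section{Localization and minimization}

We distribute the terms $\Phi_4,\Phi_5,\Phi_6$ in \eqref{R2} among the ends of
the triples. Given an end, number the sites of the triple $1,2,3$ toward that
end, and the following sites $4,5,6$. Note that $2\Phi_K$ is the sum, per
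site, of the weights $\frac12(N-m_K)(N-m_K-1)$ of all $K$-windows, $N$ being
the number of particles in the window. Let $t'$ be the mean number of open
ends per site.
\begin{itemize}
\item By \eqref{max}, the window $\{1,\ldots,5\}$ holds at most one particle.
Its weight is $1$ if it holds one, and $3$ if it is empty. A given window
arises from at most two ends, and from two only if it is empty. Hence
$2\Phi_5\ge2t$.
\item If the end is open, the same statements hold for $\{1,\ldots,6\}$. Hence
$2\Phi_6\ge t'$.
\item If the end is open, the window $\{1,\ldots,4\}$ is empty. It has weight
$1$ and arises from two open ends. Hence $2\Phi_4\ge t'/2$.
\end{itemize}

Insert these bounds, \eqref{C11} and \eqref{dipoles} into \eqref{R2}, and drop
the remaining $\Phi_K$. The support of $\xi$ has density at most $4q$. With
\[
\beta=2\big[w_3-V(1,1)\big]+4w_5\;,
\]
translation invariance gives
\begin{equation}\label{R3}
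\begin{split}
4\RR(P)\ge{}&\beta t+(w_4+2w_6)\,t'+4\big[V(1,1)-M\big]q\\
&-\Big\langle\sum_{{\rm corners}\ (\xx,\oo)}
\varepsilon\big[\Psi(\xx)-\Psi(\oo)\big]\Big\rangle\;.
\end{split}
\end{equation}
Charge each corner to the triple centered at its tip. Different corners are
charged to different triples. An uncharged triple contributes at least $\beta$
to \eqref{R3}. By \eqref{corner}, a charged one contributes at least
\[
\kappa=\beta+2\min\big\{\alpha_2-d_1,\ w_4+2w_6+d_1\big\}-S\;.
\]
In Appendix \ref{appD} we verify that, for all $p\ge6$,
\begin{equation}\label{positive}
\beta>0\;,\qquad\kappa>0\;,\qquad M<V(1,1)\;.
\end{equation}
Consequently, with a constant $c>0$ that depends only on $p$,
\begin{equation}\label{Rlower}
\RR(P)\ge c\,(t+q)\;.
\end{equation}

Since $P$ is a minimizer, $\RR(P)\le\RR(P^\pm_\rho)=0$. It follows that
$\RR(P)=0$, that $P^\pm_\rho$ are minimizers, and that $t=q=0$. By
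\eqref{C11}, $\Box n=0$ almost surely. Then all $C_{ab}$ vanish by
\eqref{Aab}, and all $\Phi_K$ vanish by \eqref{R}. It remains to identify $P$.

On each of the two sublattices $x_1+x_2$ even and $x_1+x_2$ odd, the equation
$\Box n=0$ means that $n_\xx=f_+(x_1+x_2)+f_-(x_1-x_2)$. As $n$ takes only two
values, $f_+$ or $f_-$ is constant. Suppose that $f_+$ were non-constant on
one sublattice and $f_-$ on the other. Then two filled diagonals on different
sublattices would cross. This produces neighboring particles, contrary to
\eqref{max}. Thus $n$ is almost surely a function of $x_1+x_2$ alone or of
$x_1-x_2$ alone. These events are translation invariant. By conditioning and
symmetry, we may suppose that the first has probability one.

The rest is the familiar description of balanced sequences \cite{MH}. Every
$K$-window holds $m_K$ or $m_K+1$ particles. Letting $K\to\infty$ shows that
the density is $\rho$. If $K\rho$ is an integer, it is one of the two allowed
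values and also the mean, so it is attained almost surely. Define $h$ by
$h(0)=0$ and $h(k+1)-h(k)=n_{(k,0)}-\rho$. We conclude that $|h(k)-h(l)|<1$
for all $k,l$. The sequence $\psi_k=\sup h-h(k)$ is stationary, takes values
in $[0,1]$, and satisfies
\[
\psi_{k+1}=\psi_k+\rho-n_{(k,0)}\;.
\]
If $\rho$ is rational, the supremum is attained. If $\rho$ is irrational, the
law of $\psi_0$ modulo $1$ is invariant under an irrational rotation, and
hence uniform. In both cases $\psi_k<1$ almost surely. Thus
$n_{(k,0)}=\lfloor\psi_k+\rho\rfloor$, which gives \eqref{stripes} with
$\varphi=\psi_0$. For rational $\rho$, all values of $\varphi$ give translates
of one periodic configuration. In either case $P=P^+_\rho$.

The minimizers of \eqref{main} are therefore the convex combinations of
$P^\pm_\rho$. They have density $\rho$, and part (i) follows.

For part (ii), let $e_0(\rho)$ be the minimum of $e(P)$ at density $\rho$.
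This function is convex on $[0,1]$. By part (i) it equals $e(P^+_\rho)$ on
$[\rho_*,1-\rho_*]$, and by Appendix \ref{appA} the one-sided derivatives of
the latter function are $\mu_\pm(\rho)$. According to \eqref{mupm}, $\mu_+$ is
a pure jump function, and its jump at $r/s$ is \eqref{plateau}. In particular,
it is strictly increasing. Hence, for $\mu$ in the stated interval,
$e_0(\rho)-\mu\rho$ has a unique minimizer, which is continuous and
non-decreasing in $\mu$. The plateaus correspond to the jumps, and their
lengths add up to $\mu_-(1-\rho_*)-\mu_+(\rho_*)$.\qed

\bigskip

We remark that \eqref{Rlower} holds for every state satisfying \eqref{max},
whether or not it is a minimizer. In such a state the density of corners is at
most a constant times the excess energy. The constant does not depend on
$\rho$. This is why a single potential can produce stripes of all periods, and
quasi-periodic ones as well.

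\appendix

\section{Computation of the energy of the striped states}\label{appA}

We first check that $w_K>0$. If $R=|\xx|^2>1$, the inequality between the
arithmetic and harmonic means gives
\[
\sum_{|\yy-\xx|=1}\frac1{|\yy|^2}
=\sum_{i=1,2}\frac{2(R+1)}{(R+1)^2-4x_i^2}
\ge\frac{4(R+1)}{R^2+1}>\frac4R\;.
\]
By Jensen's inequality, $\sum_{|\yy-\xx|=1}V(\yy)-4V(\xx)>0$ for $p\ge2$. The
sum of the left side over the diagonal $x_1+x_2=K\ge2$ is $2w_K$. Also,
$v_k=O(k^{1-p})$. This implies $\sum_KK^2w_K<\infty$ and justifies all
summations by parts in this paper.

The configurations \eqref{stripes} depend on $x_1+x_2$ or on $x_1-x_2$ only,
so $\Box_an=0$ for every $a$. Each $K$-window contains $\lfloor K\rho\rfloor$
or $\lceil K\rho\rceil$ particles. Hence $\Phi_K=0$ whenever
$m_K\le K\rho\le m_K+1$, and $\RR(P^\pm_\rho)=0$. The derivation of
\eqref{main} applies equally to $m_K=\lfloor K\rho\rfloor$ with any
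$\rho\in[0,1]$, and gives
\begin{equation}
e(P^\pm_\rho)=\frac{v_0}2\rho+\sum_{K\ge2}w_K\lfloor K\rho\rfloor
\Big(K\rho-\frac{\lfloor K\rho\rfloor+1}2\Big)\;.
\end{equation}
Each term is continuous, convex and piecewise linear in $\rho$. Termwise
differentiation from the right and from the left gives \eqref{mupm}.

\section{Proof of Eq.~(\ref{max})}\label{appB}

Let $U(\xx)=\sum_\yy V(\xx-\yy)n_\yy$. In a minimizing state, almost surely,
$U\le\mu$ at the occupied sites and $U\ge\mu$ at the empty ones. Suppose not.
Then there is $\delta>0$ such that, with probability at least $\delta$,
changing $n_\oo$ lowers the energy by at least $\delta$. Change all sites with
this property in a uniformly shifted copy of $L\ZZ^2$. The energy per site
changes by at most $-\delta^2L^{-2}+O(L^{-2-p})$, which is negative for large
$L$, a contradiction.

Since $\mu<1=V(1,0)$, the first property in \eqref{max} follows. Since
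$\mu>\mu_{\rm vac}$, the second follows if we show that
\begin{equation}\label{Umax}
U(\oo)\le\mu_{\rm vac}
\end{equation}
whenever the first property holds and the four neighbors of $\oo$ are empty.

Let $|z_1|+|z_2|\ge3$ be odd. If $z_i\ne0$, let $\zz^{(i)}$ be obtained from
$\zz$ by moving its $i$-th coordinate one step toward zero. Then
\[
n_\zz\le\sum_{i:\,z_i\ne0}\frac{|z_i|}{|z_1|+|z_2|}\big(1-n_{\zz^{(i)}}\big)\;.
\]
The odd sites therefore contribute at most $\sum_\yy W(\yy)(1-n_\yy)$ to
$U(\oo)$. The sum runs over the even sites $\yy\ne\oo$, and $W$ has the
symmetries of the lattice, with
\begin{align*}
W(a,b)&=\frac{(a+1)V(a+1,b)+(b+1)V(a,b+1)}{a+b+1}&&(a\ge b\ge1)\;,\\
W(a,0)&=V(a+1,0)+\frac2{a+1}V(a,1)&&(a\ge2)\;.
\end{align*}
It suffices to check that $W\le V$. In the first line,
$(a+1)^2+b^2\ge(1+1/a)(a^2+b^2)$. Thus $(a+1)V(a+1,b)\le aV(a,b)$, while
$V(a,b+1)\le V(a,b)$. In the second line, $W/V\le(1-u)^6+2u$ with
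$u=1/(a+1)\le1/3$. This convex function is at most $1$ at $u=0$ and at
$u=1/3$, hence in between. This proves \eqref{Umax}.

\section{Proof of Eq.~(\ref{corner})}\label{appC}

The kernel $A$ is even in each coordinate, tends to zero at infinity, and
satisfies $A(i,j)=-A(j,i)$. By \eqref{Aab}, for $i>j\ge0$ the value $A(i,j)$
is the sum of $V(a,b)$ over the set
\[
I(i,j)=\big\{(a,b)\ne(1,1):\ |a-b|<i-j,\ \ a+b>i+j,\ \
a+b+i+j\ \text{odd}\big\}\;.
\]
We write $\alpha_i=A(i,0)$ and, for $i\ge1$,
$d_i=A(i+1,i)=\sum_{a>i}V(a,a)$. This agrees with the earlier notation, and
$\alpha_1=d_1$. We need two monotonicity properties:
\begin{align}
&A(i,j+1)\le A(i,j)\qquad(i\ge2,\ 0\le j<i)\;,\label{mono1}\\
&\sum_{i>j,\ i\ge2}\big[A(i+1,j)-A(i,j)\big]_+\le
E_j:=\sum_{a\ge6}\ \sum_{j<b<a}V(a,b)\qquad(j\ge0)\;.\label{mono2}
\end{align}

Eq.~\eqref{mono1} is trivial for $j=i-1$. Otherwise $(a,b)\mapsto(a,b-1)$ maps
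$I(i,j+1)$ injectively into $I(i,j)$ and increases $V$.

For \eqref{mono2}, the map $(a,b)\mapsto(a,b+1)$ sends $I(i,j)$ injectively
into $I(i+1,j)$ and decreases $V$. It misses exactly the points $(a+1,b)$ with
$a-b=i-j-1$ and $b>j$. For each of these, the decrease of $V$ at the point
$(b,a)\in I(i,j)$ equals $V(a,b)-V(a+1,b)$. Hence
\[
A(i+1,j)-A(i,j)\le\sum_{b>j,\ a-b=i-j-1}\big[2V(a+1,b)-V(a,b)\big]\;.
\]
If $b\le a\le4$, then $V(a,b)/V(a+1,b)\ge(41/32)^3>2$ and the bracket is
negative. If $a\ge5$, it is at most $V(a+1,b)$. Summing over $i$ gives
\eqref{mono2}.

Both $\varepsilon$ and $\Psi$ change sign when the axes are interchanged. So
we may assume that the corner has base $(0,0)$ and tip $(0,1)$. The left side
of \eqref{corner} is then
\[
\sum_{i,j}n_{(i,j)}G(i,j)\;,\qquad G(i,j)=A(i,j)-A(i,j-1)\;.
\]
The sites $(\pm1,0)$ and $(0,2)$ are occupied, and their neighbors are empty.
At all other sites we first replace $nG$ by the positive part $G_+$. We sum
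column by column, using \eqref{mono1} and \eqref{mono2}. We also use that, for
a sequence tending to zero, the sum of the decrements is the first term plus
the sum of the increments. The columns $i$ and $-i$ obey the same bound.
\begin{itemize}
\item Column $0$. We have $G(0,-1)=-G(0,2)=\alpha_2-d_1\ge0$, so these two
sites cancel. The sites with $j=0,1,3$ are empty. The others give
\[
\sum_{l\ge3}[\alpha_l-\alpha_{l+1}]_++\sum_{l\ge2}[\alpha_{l+1}-\alpha_l]_+
\le\alpha_3+2E_0\;.
\]
\item Column $1$. We have $G(1,0)=d_1$, and the sites with $j=-1,1,2$ are
empty. The others give $\sum_{l\ge2}|A(l+1,1)-A(l,1)|\le d_1+2E_1$.
\item Column $i\ge2$. On $[-i,i]$ the function $j\mapsto A(i,j)$ rises from
$0$ to $\alpha_i$ and falls back to $0$. On each of the two remaining
half-lines its increments add up to at most $d_i+E_i$. The total is at most
$\alpha_i+2d_i+2E_i$. For $i=2$, the site $(2,0)$ is empty and
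$G(2,0)=\alpha_2-d_1$, so $\alpha_2$ can be replaced by $d_1$.
\end{itemize}
The sum of these bounds over all columns is
\begin{equation}\label{total}
6d_1+\alpha_3+2\sum_{i\ge3}\alpha_i+4\sum_{i\ge2}d_i
+2E_0+4\sum_{i\ge1}E_i\;.
\end{equation}
Let $a\ge b\ge1$ and $a\ge2$. The pair $(a,b)$ and its mirror image belong to
$I(i,0)$ for the $b$ values $i=a-b+1,a-b+3,\ldots,a+b-1$. So the coefficient
of $V(a,b)=V(b,a)$ in the first four terms of \eqref{total} is
\[
6b-3\;,\quad 4b-4\;,\quad 4b+2\;,\quad 4b\qquad
\text{for}\quad a-b=0,\ 1,\ 2,\ \ge3\;,
\]
respectively. The last two terms add $4b-2$ if $a\ge6$ and $a>b$. Comparison
with \eqref{cab} shows that \eqref{total} is at most $S$.

Finally, we restore some of the discarded negative terms. We have
$G(2,1)=-(\alpha_2-d_1)$, $G(2,2)=-d_1$, and
\[
G(3,1)=-d_1-2\sum_{b\ge1}\big[V(b+2,b)-V(b+2,b+1)\big]\le-d_1\;.
\]
If the right end of the triple is closed, then $(2,1)$ is occupied and we gain
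$\alpha_2-d_1$. If it is open, then $(2,1)$ is empty, and so are its neighbors
$(1,1)$ and $(2,0)$. By \eqref{max}, one of $(2,2)$ and $(3,1)$ is occupied,
and we gain at least $d_1$. The same holds on the left, and \eqref{corner}
follows.

\section{Proof of Eqs.~(\ref{murange}) and~(\ref{positive})}\label{appD}

We reduce the inequalities to explicit series, evaluate these at $p=6$, and
then treat $p>6$ by monotonicity.

Since $\mu_{\rm vac}=v_0+2\sum_{k\ge1}v_{2k}
=v_0+2\sum_K\lfloor(K-1)^2/4\rfloor w_K$, we have
\[
\mu_+(2/5)-\mu_{\rm vac}=\sum_{K\ge2}b_Kw_K-V(1,1)-d_1\;,\qquad
b_K=K\Big\lfloor\frac{2K}5\Big\rfloor-2\Big\lfloor\frac{(K-1)^2}4\Big\rfloor\;.
\]
Here $(b_2,\ldots,b_8)=(0,1,0,2,0,-4,0)$, and $b_K\ge-(K^2-2K+5)/10$ for
$K\ge9$. With $\bar v_2=v_2-V(1,1)$, the difference is thus at least
\begin{align*}
F_0&=w_3+2w_5-4w_7-\sum_{K\ge9}\frac{K^2-2K+5}{10}\,w_K-V(1,1)-d_1\\
&=\bar v_2-2v_3+3v_4-4v_5-2v_6+8v_7-10.8\,v_8+5.1\,v_9
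-0.2\sum_{k\ge10}v_k-d_1\;.
\end{align*}
The first line shows that $\beta\ge2F_0$. Furthermore,
$\kappa=\min\{F_1,F_2\}$, where
\begin{align*}
F_1&=2\bar v_2-4v_3+6v_4-8v_5+4v_6+2\alpha_2-2d_1-S\;,\\
F_2&=2\bar v_2-2v_3+2v_4-2v_5-4v_6+4v_7+2d_1-S\;.
\end{align*}
Finally, using $\lceil K/2\rceil-1\le(K-1)/2$ for $K\ge3$ and summing by
parts, we get
\begin{equation}\label{muup}
\mu_-(1/2)\le\frac{v_0}2+3v_2+\sum_{k\ge4}v_k\;.
\end{equation}
We must show that $F_0,F_1,F_2>0$, that $M<V(1,1)$, and that the right side of
\eqref{muup} is less than $1$.

\medskip\noindent\emph{The case $p=6$.}
The number $v_k$ is the sum of $R^{-3}$ over $R=(k^2+l^2)/2\ne0$, with $l$
running through the integers of the same parity as $k$. Also,
$\alpha_2=v_1-2$ and $d_1=v_0/2-1/8$. The first row below lists these series
in units of $10^{-6}$, with an error of less than $2$ units. The second row,
in the same units, gives upper bounds for the same series with $R^{-3}$
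replaced by $R^{-3}[\log(R/8)]_+$.
\[
\begin{array}{cccccccccc}
\bar v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9&\alpha_2&d_1\\ \hline
33574&19267&4604&1508&606&280&144&80&17082&2168\\
850&&1050&&650&400&&160&700&250
\end{array}
\]
The entries can be checked by direct summation. By comparison with an
integral, the terms with $|l|>30$ contribute less than one unit in either row.
The classical value $v_0+2\sum_{k\ge1}v_k=\pi^3\zeta(3)/8$ of the full lattice
sum then gives $\sum_{k\ge10}v_k<0.00017$.

To bound $S$ and $M$, apply Jensen's inequality on each interval
$[b^2-b,b^2+b]$. For $a\ge3$ this gives
\begin{equation}\label{tail}
\sum_{b=1}^a\frac{2b}{(a^2+b^2)^3}\le\int_0^{a^2+a}\frac{du}{(a^2+u)^3}
\le\frac{0.41}{a^4}\;.
\end{equation}
The terms of $S$ with $a\le5$ add up to less than $0.03250$. By \eqref{tail},
the others add up to at most $1.64\sum_{a\ge6}a^{-4}<0.00324$. Similarly,
\begin{equation}\label{Mbound}
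M\le2\Big(\frac2{5^3}+\frac4{8^3}+0.41\sum_{a\ge3}a^{-3}\Big)<0.111
<\frac18=V(1,1)\;.
\end{equation}
The table gives $F_1+S>0.0378$ and $F_2+S>0.0377$, while $S<0.0358$. Hence
\[
F_1>0.002\;,\qquad F_2>0.0019\;.
\]
It also gives $F_0>0.0004$, and shows that the right side of \eqref{muup} is
less than $0.62$.

\medskip\noindent\emph{The case $p>6$.}
Both $M/V(1,1)$ and the right side of \eqref{muup} decrease with $p$. Put
$\theta=(p-6)/2\ge0$. We claim that each $8^\theta F_i$ increases with
$\theta$. It is a sum of terms $cR^{-3}(8/R)^\theta$, with $R=4$, $R=5$ or
$R\ge8$. A term with $R\ge8$ is non-decreasing if $c<0$. If $c>0$, its
derivative is at least $-cR^{-3}\log(R/8)$. By the second row of the table,
the positive terms with $R\ge8$ have total derivative at least $-0.0081$ in
$8^\theta F_0$, and at least $-0.012$ in $8^\theta F_1$ and in $8^\theta F_2$.

In $F_1$ and $F_2$ the coefficients for $R=4$ and $R=5$ are $4$ and $-4$.
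These terms have derivative
\[
\frac{\log2}{16}\,2^\theta-\frac{4\log(8/5)}{125}\Big(\frac85\Big)^\theta
\ge0.028>0.012\;.
\]
In $F_0$ the coefficients are $2$ and $-4$, which gives a derivative of at
least $0.0066\cdot2^\theta$. Here we also keep the terms of $-4v_5$ with
$R=13$ and $R=17$. Both have $c=-8$, and together they have derivative at
least $0.0029\,(8/17)^\theta$. The function
$0.0066\cdot2^\theta+0.0029\,(8/17)^\theta$ is increasing for $\theta\ge0$, so
it is at least $0.0095>0.0081$. This proves the claim, and with it
\eqref{murange} and \eqref{positive}.

\section{Densities between $1/3$ and $2/3$}\label{appE}

Let $p\ge12$ and $\rho\in[1/3,1/2]$, and define $m_K$ and $\mu$ by \eqref{mK}.
We still have $m_3=1$ and $\mu<1$. So a minimizer of \eqref{main} has no
neighboring particles, and \eqref{C11} holds. The second property in
\eqref{max} is no longer available, and we prove \eqref{Rlower} without it.

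Suppose that $(0,0)$ and $(3,0)$ are occupied. Then $(1,0)$ and $(2,0)$ are
empty. Hence $(1,1)$ is occupied, or $(2,1)$ is occupied, or these four sites
form an empty plaquette. It follows that $g(3,0)\le g(2,1)+g(2,-1)+q$. The
same holds with the axes interchanged, and $\gamma_1=0$. By \eqref{Cab},
$C_{12}=C_{21}\le q$.

For the remaining pairs we use \eqref{Aab} and the fact that $\Box n$ is an
integer:
\[
|C_{ab}|\le\frac12\min\{a,b\}^2\media{|\Box n(\oo)|}
\le2\min\{a,b\}^2C_{11}\le\min\{a,b\}^2\,t\;.
\]
With $M'=M-4V(2,1)$, Eq.~\eqref{R} now gives
\[
\RR(P)\ge\big[w_3-V(1,1)-M'\big]\frac t2+\big[V(1,1)-2V(2,1)\big]q\;.
\]
The second bracket is positive. The first is at least
\[
2V(2,0)-4V(2,1)-\big[2v_3-4V(2,1)+M'\big]\;.
\]
The last bracket is a sum of positive terms with $|\xx|^2\ge8$. At $p=6$ it is
less than $0.086$, by the table and \eqref{Mbound}. For
$\theta=(p-6)/2\ge3$, the whole expression, multiplied by $5^\theta$, is
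therefore at least
\[
\frac1{32}\Big(\frac54\Big)^3-\frac4{125}-0.086\Big(\frac58\Big)^3>0.008\;.
\]
This proves \eqref{Rlower}. The argument after \eqref{Rlower} uses only the
first property in \eqref{max}, so it applies unchanged.

\end{document}
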